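# Half-tight complexes are Golod, and tight moment-angle complexes need not split

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto proved that tight simplicial complexes are Golod. We show that tightness in the lower half of the degrees already suffices, as does tightness for vertex sets of at most half the total size. Both bounds are sharp, and both follow from an obstruction theorem valid for all complexes. We prove a parallel theorem in homotopy theory, which gives the homotopy type of the moment-angle complex for large classes of tight complexes. Finally, we construct a complex that is tight for all coefficients but whose moment-angle complex is not a co-H-space.

## 1. Introduction

Let $K$ be a finite simplicial complex of dimension $d$ with vertex set $V=\{1,\dots,m\}$, and let $\mathbb F$ be a field. For $\emptyset\ne I\subset V$, let $j_I\colon K_I\to K$ be the inclusion of the full subcomplex on $I$. The complex $K$ is *$\mathbb F$-tight* if every $j_I$ is injective on $H_*(-;\mathbb F)$. Tightness for other coefficients is defined in the same way. The complex is *$\mathbb F$-Golod* if its Stanley–Reisner ring $\mathbb F[K]$ is Golod.

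The moment-angle complex is $Z_K=\{z\in(D^2)^m:\{i:|z_i|<1\}\in K\}$. We say that it *splits* if
$$Z_K\simeq\bigvee_{\emptyset\neq I\subset V}\Sigma^{|I|+1}K_I .$$
This always holds after one suspension [BBCG]. Splitting is equivalent to $Z_K$ being a co-H-space, and it implies Golodness over every field [IK1].

### Previous results

- Every $\mathbb F$-tight complex is $\mathbb F$-Golod (Iriye–Kishimoto [IK3]). The converse holds for closed connected $\mathbb F$-orientable manifolds [IK2]. For these manifolds, tightness is also characterized by the total Betti number of $Z_K$ [KSV].
- If $K$ is $\lceil d/2\rceil$-neighborly, that is, any $\lceil d/2\rceil+1$ vertices span a simplex, then $Z_K$ splits [IK1].
- $Z_K$ splits for tight triangulations of closed manifolds of dimension at most 3, and for tight-neighborly triangulations [IK2].
- Beben and Grbić [BG1, BG2] gave splitting criteria in terms of homotopy versions of Golodness. Amelotte and Briggs [AB] obtain wedges of spheres when the homology of every $K_I$ is generated by missing faces.
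- Iriye and Yano [IY] found a Golod complex for which $Z_K$ does not split. To my knowledge, it was not known whether such a complex can be tight.

### New results

**Theorem A.** *Suppose $K$ is not $\mathbb F$-Golod. Then there are a set $U\subset V$, a partition $U=I_1\sqcup\dots\sqcup I_n$ into $n\ge2$ nonempty sets, and integers $p_k\ge0$ such that*

1. *$\tilde H_{p_k}(K_{I_k};\mathbb F)\to\tilde H_{p_k}(K_U;\mathbb F)$ fails to be injective for **every** $k$, and*
2. *$\tilde H_{p_1+\dots+p_n+1}(K_U;\mathbb F)\neq0$.*

A class that dies in $K_U$ dies in $K$. Moreover, $p_1+p_2+1\le d$ and $|I_1|+|I_2|\le m$. This gives the following.

**Corollary A.** *$K$ is $\mathbb F$-Golod under either of these hypotheses.*

(a) *$H_p(K_I;\mathbb F)\to H_p(K;\mathbb F)$ is injective for all $I$ and all $p\le(d-1)/2$. Equivalently, the $\lceil d/2\rceil$-skeleton of $K$ is $\mathbb F$-tight.*

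(b) *$H_*(K_I;\mathbb F)\to H_*(K;\mathbb F)$ is injective whenever $|I|\le m/2$.*

Part (a) contains both the theorem of [IK3] and the Golodness of $\lceil d/2\rceil$-neighborly complexes, and it is strictly stronger than their union. To see this, replace each vertex of the 7-vertex torus by five vertices, and declare a set to be a face if its image is a face. The resulting complex $L$ is tight, because each full subcomplex is homotopy equivalent to its image. Hence every $K$ with $L^{(2)}\subset K\subset L^{(4)}$ is Golod. None of these is 2-neighborly. Adding to $L^{(2)}$ a cone over the boundary of a tetrahedron, inside one fibre, gives a 3-dimensional example that is not tight.

Both bounds are sharp. For $b\in\{a,a+1\}$, the join $\partial\Delta^{a+1}*\partial\Delta^{b+1}$ is not Golod. Yet injectivity holds for $p<a=\lfloor (d-1)/2\rfloor$, and also for $|I|<a+2=\lfloor m/2\rfloor$.

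In stable statements, a nonempty complex stands for its reduced suspension spectrum.

**Theorem B.** *Suppose $Z_K$ does not split. Then there are $U\subset V$, a partition $U=I_1\sqcup\dots\sqcup I_n$ into $n\geq2$ nonempty sets, and a nonzero stable map*
$$\theta\colon K_U\to\Sigma K_{I_1}\wedge\dots\wedge K_{I_n}$$
*that becomes zero when any one factor $K_{I_k}$ is included into $K_U$. The same statement holds localized at a prime.*

**Corollary B.**

1. *If $j_I$ has a stable left inverse whenever $|I|\le m/2$, then $Z_K$ splits.*
2. *If $K$ is tight over every field, has torsion-free homology, and $d\le5$, then $Z_K$ splits. If $K$ is $\mathbb F_p$-tight, has no $p$-torsion in homology, and $d\le 2p+1$, then $Z_K$ splits $p$-locally.*
3. *If $K$ is tight over every field, then $Z_K$ is homotopy equivalent to a wedge of spheres if and only if $K$ is stably a wedge of spheres.*
4. *Let $K$ triangulate a closed connected oriented manifold whose fundamental class is stably spherical, for example a stably parallelizable one. Then $Z_K$ splits if and only if every $j_I$ has a stable left inverse.*

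Some hypothesis beyond tightness is necessary.

**Theorem C.** *There is a connected complex $K$, tight for every coefficient group, such that $Z_K$ is not a co-H-space, even 2-locally.*

## 2. Proof of Theorem A

Coefficients are in $\mathbb F$. Let $R=\mathbb F[K]$, with maximal ideal $\mathfrak m=(v_1,\dots,v_m)$. Let $A=\Lambda(u_1,\dots,u_m)\otimes R$ be the Koszul complex, with $du_i=v_i$. Give $u_i$ degree $-1$ and $v_i$ degree $0$, and give both the $i$-th unit vector as multidegree. We identify subsets of $V$ with squarefree multidegrees.

By Hochster's formula [BP, §3.2], $H(A)$ lives in squarefree multidegrees, and $A_I$ is the augmented cochain complex of $K_I$. The $p$-cochains are the elements of polynomial degree $p+1$ in the $v_i$. They have degree $p+1-|I|$.

**Lemma 2.1.** *There are a multigraded dg $A$-module $J$, an acyclic dg submodule $J_+\supset\mathfrak mJ$, and a dg module map $g\colon J\to A$ with the following property. In multidegree $I\neq\emptyset$ and degree $p+1-|I|$, the cokernel of $H(g)$ is isomorphic to the cokernel of $\tilde H^p(K)\to\tilde H^p(K_I)$.*

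*Proof.* We use the nonnegatively multigraded part of the Čech complex, as in Hochster's computation of local cohomology. Put $\operatorname{st}\sigma=\{\tau:\sigma\cup\tau\in K\}$ and
$$C^i=\bigoplus_{\sigma\in K,\ |\sigma|=i}\mathbb F[\operatorname{st}\sigma].$$
The differential consists of the restriction maps, with the signs of the simplicial coboundary. Note that $C^0=R$.

In a multidegree with support $\rho\in K$, the complex $C$ is the shifted augmented cochain complex of $\operatorname{st}\rho$. In other multidegrees it is zero. Since $\operatorname{st}\rho$ is a cone for $\rho\ne\emptyset$, the part $C_+$ of nonzero multidegree is acyclic. Also $C_+\supset\mathfrak mC$ and $C/C_+=\tilde C^{*-1}(K)$.

Set $J=A\otimes_RC$ and $J_+=A\otimes_RC_+$, and let $g$ be induced by the projection $C\to C^0$. Since $A$ is a bounded complex of free $R$-modules, $J_+$ is acyclic. Hence $H(J)_I=u_I\otimes\tilde H^*(K)$.

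The construction is natural for restriction from $K$ to $K_I$. In multidegree $I$, this restriction is the identity on $A_I$ and is $j_I^*$ on $H(J)_I$. For $K_I$ itself, $g$ is a quasi-isomorphism in multidegree $I$, because its kernel is filtered by the augmented cochain complexes of the cones $\operatorname{st}_{K_I}\sigma$ with $\sigma\ne\emptyset$. The claim follows. ∎

Choose a homogeneous basis $\{h_i\}$ of $H^+=\bigoplus_{I\ne\emptyset}H(A)_I$ that contains a basis of $H^+\cap\operatorname{im}H(g)$. Call the members of the smaller basis *extendable*. Write $h_i\in\tilde H^{p_i}(K_{I_i})$, where $p_i\ge0$. If $h_i$ is not extendable, then $\tilde H_{p_i}(K_{I_i})\to\tilde H_{p_i}(K)$ is not injective, by Lemma 2.1.

Following K.-T. Chen, we record Massey operations as power series. Take noncommuting variables $t_i$ of degree $1-|h_i|=|I_i|-p_i$. We work in $A\langle\!\langle t\rangle\!\rangle$ and its bimodule $J\langle\!\langle t\rangle\!\rangle$, with the Koszul sign rule. Here $J$ is an $A$-bimodule by graded commutativity.

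All our series have no constant term, and the coefficient of $t_{i_1}\cdots t_{i_n}$ always has multidegree $I_{i_1}+\dots+I_{i_n}$. In an $A$-valued series of total degree $e$, that coefficient therefore has polynomial degree
$$e+p_{i_1}+\dots+p_{i_n}.\tag{1}$$

We use the classical equivalence of the following conditions [Go; GL, §4.2]:

- $R$ is Golod.
- Every defined Massey product of classes in $H^+$, including binary products, consists of zero alone.
- There is a trivial Massey operation. This is a series $\omega$ of degree 1 with $d\omega+\omega^2=0$ whose coefficient of $t_i$ represents $h_i$.

Now choose $U$ minimal such that $K_U$ is not Golod, and replace $K$ by $K_U$. Suppose that no partition of $V$ has the properties in Theorem A. We construct $\omega$, which is a contradiction.

**Step 1: the non-extendable variables.** We construct a series $\omega'$ of degree 1 in these variables only, with the required linear coefficients, such that $\Omega=d\omega'+\omega'^2$ vanishes.

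Suppose $\omega'$ has been chosen in word lengths $<n$, where $n\geq 2$, and that $\Omega$ vanishes in those lengths. Since $d\Omega=\Omega\omega'-\omega'\Omega$, the coefficient of $t_{i_1}\cdots t_{i_n}$ in $\Omega$ is a cocycle. Up to sign, its class lies in the Massey product $\langle h_{i_1},\dots,h_{i_n}\rangle$. This class vanishes in each of the three possible cases.

- If its multidegree is not squarefree, it vanishes by Hochster's formula.
- If its multidegree is a proper subset $W$ of $V$, the whole defining system lies in the Koszul complex of the Golod ring $\mathbb F[K_W]$.
- If its multidegree is $V$, the sets $I_{i_k}$ partition $V$ and satisfy condition 1. By (1) with $e=2$, the class lies in $\tilde H^{1+\sum p_{i_k}}(K)$. This group is zero by our supposition.

So the coefficients of length $n$ can be chosen.

**Step 2: the remaining variables.** For each extendable $h_i$, choose a homogeneous cocycle $z_i\in J$ with $[gz_i]=h_i$. We seek $\psi\in J\langle\!\langle t\rangle\!\rangle$ of degree 1, with linear part $\sum z_it_i$, such that
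$$\Psi:=d\psi+\omega\psi+\psi\omega'=0,\qquad\text{where }\omega:=\omega'+g\psi .$$
For any $\psi$ of degree 1, direct expansion gives
$$d\omega+\omega^2=g\Psi,\qquad d\Psi=(g\Psi)\psi-\omega\Psi+\Psi\omega'.\tag{2}$$

Suppose $\psi$ has been chosen in lengths $<n$, is zero in greater lengths, and makes $\Psi$ vanish in lengths $<n$. By (2), the coefficients of $\Psi$ of length $n$ are cocycles. By (1) with $e=1$, all coefficients of $\omega$ and $\omega'$ lie in $\mathfrak mA$. So these cocycles lie in $\mathfrak mJ\subset J_+$ and are coboundaries. Adding suitable terms of length $n$ to $\psi$ cancels them.

By induction $\psi$ exists, and (2) shows that $\omega$ is a trivial Massey operation. ∎

## 3. Proof of Theorem B

### Leading terms

For a connected pointed CW complex $Y$, the James splitting identifies $\Sigma^\infty(\Omega\Sigma Y)_+$ multiplicatively with $\bigvee_{n\ge0}Y^{\wedge n}$. Let $D$ be a finite complex that is a suspension. For $\alpha\colon\Sigma D\to\Sigma Y$, let $\alpha_n\colon D\to Y^{\wedge n}$, $n\ge1$, be the stable components of its adjoint. They are additive in $\alpha$.

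**Lemma 3.1.** *Suppose $\alpha_k=0$ for $k<n$. Let $h\colon\Sigma Y\to\Sigma Y'$ be any map, with stable desuspension $h_1\colon Y\to Y'$. Then $(h\alpha)_n=h_1^{\wedge n}\alpha_n$.*

*Proof.* The map $\Omega h$ induces a map of augmented ring spectra. Its restriction to $Y$ has components in lengths $\ge1$ only. The component of length one is $h_1$, because the projection to length one is the evaluation map. Now use multiplicativity. ∎

### The top attaching map

We use a version of the cone decomposition in [IK1, §5]. Write $Z=Z_K$, based at $(1,\dots,1)$. The set $cK=\{s\in[0,1]^m:\operatorname{supp}s\in K\}$ is a cone on its subset $\{\max s_i=1\}$, which we identify with $K$. Then $P=[0,1]^m\times cK$ is a cone on
$$\partial P=(\partial[0,1]^m\times cK)\cup([0,1]^m\times K)\cong\Sigma^mK .$$
Put $Z'=\{z\in Z:z_i\in[0,1]\text{ for some }i\}$. The map
$$(a,s)\mapsto\big((1-s_i)e^{2\pi\sqrt{-1}\,a_i}\big)_i$$
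is a relative homeomorphism $(P,\partial P)\to(Z,Z')$. Thus $Z$ is the mapping cone of its restriction $\varphi\colon\Sigma^mK\to Z'$.

Let $e_i\colon Z\to Z$ replace $z_i$ by $1$. These maps are commuting idempotents with image in $Z'$. They exhibit $Z_{K_I}=\{z:z_i=1\text{ for }i\notin I\}$ as a retract of $Z$.

The inclusion $\bigcup_i\{z_i=1\}\subset Z'=\bigcup_i\{z_i\in[0,1]\}$ is a homotopy equivalence on every intersection of the displayed pieces, so it is a homotopy equivalence. The standard cell structure then shows that $Z'$, like $Z$, is simply connected.

Put $B_I=\Sigma^{|I|}K_I$. Let $q_I\colon Z\to Z_{K_I}\to\Sigma B_I$ be the retraction followed by the pinch map of the mapping cone. By [BBCG], the $q_I$ together give a stable equivalence $Z\to\bigvee_{I\neq\emptyset}\Sigma B_I$. Hence those with $I\ne V$ give the corresponding stable equivalence for $Z'$.

Suppose $q_I\colon Z_{K_I}\to\Sigma B_I$ has a homotopy section $s_I$. The group $[\Sigma B_I,Z_{K_I}]$ is abelian, and $q_Ie_i=*$ for $i\in I$. Replacing $s_I$ by $s_I-e_is_I$ for each $i\in I$ in turn, we may assume that $e_is_I\simeq*$ for all $i\in I$. Then $q_Js_I\simeq *$ for $J\ne I$. If all the sections exist, their sum is a homology equivalence of simply connected complexes, so $Z$ splits.

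We may therefore choose $U$ minimal such that no section $s_U$ exists. Replace $K$ by $K_U$. Then $m\ge2$, the map $\varphi$ is essential, and the sections identify
$$Z'\simeq\Sigma B,\qquad B=\bigvee_{\emptyset\ne I\ne V}B_I .$$
Under this identification, $e_i$ collapses the summands with $i\in I$ and fixes the others. Also $e_i\varphi\simeq*$, because $e_i\colon Z'\to Z'$ extends over $Z$.

### Step 1: some $\varphi_n$ is nonzero

By the Hilton–Milnor theorem, $\Omega\Sigma B$ is a weak product of spaces $\Omega\Sigma(B_{I_1}\wedge\dots\wedge B_{I_n})$, naturally in the summands of $B$. Since $e_i\varphi\simeq *$ for all $i$, the adjoint $\Sigma^{m-1}K\to\Omega\Sigma B$ has null component in a factor unless the $I_k$ cover $V$.

The remaining factors are $(m-1)$-connected, and $\dim\Sigma^{m-1}K\le2m-2$. By Freudenthal's theorem, an essential component is stably essential. So the adjoint of $\varphi$ is stably essential.

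Let $n$ be minimal with $\varphi_n\ne0$, and write the components of $\varphi_n$ as
$$\varphi_{I_1,\dots,I_n}\colon\Sigma^{m-1}K\to B_{I_1}\wedge\dots\wedge B_{I_n}.$$
By Lemma 3.1 applied to the $e_i$, such a component vanishes unless the $I_k$ cover $V$.

### Step 2: only partitions occur

Fix $i\in V$. Let $Z''$ be the union of two copies of $Z'$ along $\{z_i\in[0,1]\}\simeq Z_{K_{V\setminus i}}$, with inclusions $\iota_1,\iota_2\colon Z'\to Z''$. Up to homotopy, $Z''$ is the wedge of one copy of each $\Sigma B_I$ with $i\notin I$ and two copies of each $\Sigma B_I$ with $i\in I\neq V$.

Define $\kappa\colon Z'\to Z''$ by doubling the argument of $z_i$, using the first copy for arguments in $[0,\pi]$ and the second for arguments in $[\pi,2\pi]$.

There are two retractions $Z''\to Z'$. Each is the identity on one copy and is given by $z_i\mapsto|z_i|$, a map homotopic to $e_i$, on the other. Their composites with $\kappa$ are homotopic to the identity. So, stably, $\kappa$ is the identity on the summands with $i\notin I$ and the diagonal on those with $i\in I$.

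The map $\kappa\varphi$ extends over the contractible wall $\{a_i=1/2\}\subset P$. On the boundaries of the two halves of $P$, the extension is $\iota_1\varphi$ and $\iota_2\varphi$. Hence $\kappa\varphi\simeq\iota_1\varphi+\iota_2\varphi$, and Lemma 3.1 gives
$$\kappa^{\wedge n}\varphi_n=\iota_1^{\wedge n}\varphi_n+\iota_2^{\wedge n}\varphi_n .$$
Suppose $i\in I_k\cap I_l$ with $k\ne l$. Project to a copy of $B_{I_1}\wedge\dots\wedge B_{I_n}$ that uses the first copy of $B_{I_k}$ and the second copy of $B_{I_l}$. The left side gives $\varphi_{I_1,\dots,I_n}$ and the right side gives zero.

Thus every nonzero component of $\varphi_n$ is indexed by a partition of $V$. We have $n\ge2$, since no $I_k$ equals $V$. Choose a nonzero component. After desuspension it is a stable map $\theta\colon K\to\Sigma K_{I_1}\wedge\dots\wedge K_{I_n}$.

### Step 3: each inclusion kills $\theta$

Let $T=(S^1)^m$, $T'=T\cap Z'$, $S=\partial[0,1]^m$ and $\lambda(z)=\max_i(1-|z_i|)$. With $\lambda$ as the cone coordinate, $Z'/T'$ is the mapping cone of a map $T'\times K\to\{\lambda=1\}$. Likewise, $\partial P/(S\times\{0\})$ is the mapping cone of $S\times K\to[0,1]^m\times K$. The map $\varphi$ induces a map between these mapping cones.

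Choose a base vertex in $K$ and put $W=\Sigma T\wedge K$. Pinching the middle of each cone gives a commutative square
$$\begin{array}{ccc}\partial P/S&\longrightarrow&\partial P/S\ \vee\ \Sigma S\wedge K\\ \downarrow&&\downarrow\\ Z'/T'&\longrightarrow&Z'/T'\ \vee\ W.\end{array}$$
The map $\Sigma S\wedge K\to W$ is null-homotopic, because $S\to T$ extends over the cube.

The inclusion $T'\to Z'$ is also null-homotopic: move the coordinates to $1$ along straight lines, one at a time. Hence $Z'\to Z'/T'$ has a left homotopy inverse. Using it, form
$$h\colon Z'\to Z'/T'\to Z'/T'\vee W\to Z'\vee W .$$
The square shows that $h\varphi\simeq\iota\varphi$, where $\iota$ is the inclusion of $Z'$.

The first component of $h$ is homotopic to the identity. The second is homotopic to
$$f(z)=\lambda(z)\wedge(z_i/|z_i|)_i\wedge\big((1-|z_i|)/\lambda(z)\big)_i ,$$
read as the base point when $\lambda(z)\in\{0,1\}$. Let $\mathrm{pr}_I\colon W\to\Sigma^{|I|+1}K$ be induced by projecting $T$ onto the smash product of the circles indexed by $I$. The formula shows that, on $Z_{K_I}$, the map $\mathrm{pr}_If$ is $q_I$ followed by the suspension of $j_I$. So $\mathrm{pr}_Ifs_I=\pm\Sigma^{|I|+1}j_I$.

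Lemma 3.1 gives $(1,f)^{\wedge n}\varphi_n=\iota^{\wedge n}\varphi_n$. Project the $k$-th factor by $\mathrm{pr}_{I_k}$, and project the $l$-th factor to $B_{I_l}$ for each $l\neq k$. The right side becomes zero. By Step 2, only $\varphi_{I_1,\dots,I_n}$ contributes on the left, since the other blocks of a partition determine the $k$-th. Therefore
$$(1\wedge\dots\wedge j_{I_k}\wedge\dots\wedge1)\,\theta=0 .$$

For the $p$-local statement, localize the simply connected spaces $Z_{K_I}$, $B_I$, $Z'$, $Z''$ and $W$. The space $W$ is a double suspension up to homotopy, so its localization is still the suspension of a connected complex. The same argument then applies to $p$-local sections. ∎

## 4. Proof of Corollary B

**(1)** In Theorem B, some $I_k$ has at most $m/2$ elements. Then $K_{I_k}\to K_U$ has a stable left inverse, which forces $\theta=0$.

**(2)** Let $\Lambda=\mathbb Z$ or $\mathbb Z_{(p)}$ according to the case, and work $\Lambda$-locally.

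For each prime $p$ not invertible in $\Lambda$, both maps $H^*(K;\mathbb Z)\to H^*(K;\mathbb F_p)\to H^*(K_I;\mathbb F_p)$ are onto. So every mod $p$ cohomology class of $K_I$ is integral, and $K_I$ has no $p$-torsion. A map of finitely generated free $\Lambda$-modules that is injective modulo every such $p$ is split injective. Hence
$$H_*(K_I;\Lambda)\to H_*(K_U;\Lambda)\ \text{ is a split injection of free modules for } I\subset U.\tag{3}$$

Let $\theta$ be as in Theorem B. Choose classes in $\tilde H^0(K_U;\Lambda)$ and $H^1(K_U;\Lambda)$ that restrict to bases for $K_{I_k}$. Classes in these degrees are represented by stable maps to $S^0$ and $S^1$. We obtain a map $K_U\to N_k$ to a wedge of such spheres, whose restriction to $K_{I_k}$ is an isomorphism on $\tilde H_0$ and $H_1$.

This restriction has a stable section, because the stable Hurewicz map is onto in degrees 0 and 1. So stably $K_{I_k}\simeq N_k\vee Y_k$, where $Y_k$ is 1-connected and the projection to $N_k$ extends over $K_U$. Each of these projections kills $\theta$. Thus $\theta$ lies in the 4-connected summand $Y=\Sigma Y_1\wedge\dots\wedge Y_n$.

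The first nonzero positive $p$-local stable stem is in degree $2p-3$. So the fibre of $Y\to Y\wedge H\Lambda$ is $(2p+1)$-connected, or 5-connected when $\Lambda=\mathbb Z$. By the bound on $d$, the image of $\theta$ in $\Sigma K_{I_1}\wedge\dots\wedge K_{I_n}\wedge H\Lambda$ is nonzero. By (3), it stays nonzero when $K_{I_1}$ is included into $K_U$. This contradicts Theorem B.

**(3)** Suppose $Z_K$ is a wedge of spheres. Then $K$ is a stable retract of a wedge of spheres. Its homology is free and stably spherical, so $K$ is stably a wedge of spheres.

Conversely, suppose $K$ is stably a wedge of spheres. Then (3) holds over $\mathbb Z$. A retraction $\tilde H_*(K)\to\tilde H_*(K_I)$ is realized by a stable map from $K$ to a wedge of spheres, and this map restricts to a stable equivalence on $K_I$. By part (1), $Z_K$ splits. Each $\Sigma^{|I|+1}K_I$ is $|I|$-connected, has dimension at most $2|I|$, and is stably a wedge of spheres. By Freudenthal's theorem it is a wedge of spheres.

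For part (4) and Theorem C we need a known necessary condition. Given a partition $V=I\sqcup J$ into nonempty sets, write the points of $K$ as $z=(1-t)z_I+tz_J$, with $z_I\in K_I$ and $z_J\in K_J$. Define
$$\mu\colon K\to K_I*K_J\simeq\Sigma K_I\wedge K_J,\qquad z\mapsto t\wedge z_I\wedge z_J .$$

**Lemma 4.1** ([BG1], [IK1, §6]). *If $Z_K$ is a co-H-space, then $\mu$ is stably null. The same holds $p$-locally.*

*Proof.* The reduced diagonal of $Z_K$ is null. Its composite with $q_I\wedge q_J$ is $(\Sigma^{m+1}\mu)q_V$ up to an equivalence, and $q_V$ has a stable section. ∎

**(4)** One direction is part (1). For the other, we adapt the duality argument of [IK2]. Assume that $Z_K$ splits, and let $c\colon S^d\to K$ be a stable map of degree one. Define
$$u\colon K\to(K/K_I)\wedge(K_J)_+,\qquad z\mapsto z\wedge z_J.$$
Slant product with $uc$ is the Poincaré–Lefschetz isomorphism $H^*(K_J)\to H_{d-*}(K,K_I)$. So $uc$ is a Spanier–Whitehead duality.

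Let $\partial\colon K/K_I\to\Sigma K_I$, $z\mapsto t\wedge z_I$, be the connecting map. Under the stable splitting $(K_J)_+\simeq K_J\vee S^0$, the components of $(\partial\wedge1)u$ are $\mu$ and the composite $K\to K/K_I\to\Sigma K_I$. Both are stably null. By duality, $\partial$ is stably null. Hence $j_I$ has a stable left inverse. ∎

## 5. Proof of Theorem C

In this section, *tight* means tight for every coefficient group. Steenrod squares and the classes they act on have coefficients in $\mathbb F_2$.

We first build tight complexes out of sphere bundles. The construction is a twisted form of the neighborly Cayley polytopes used for upper bounds on Minkowski sums (see [AS]).

**Proposition 5.1.** *Let $X$ be a connected tight complex. Let $\alpha,\beta\in H^1(X;\mathbb F_2)$ satisfy $\alpha^2=\beta^2=0$, and put $w=\alpha\beta$. Then there are a connected tight complex $X'$, a simplicial map $\pi\colon X'\to X$ that is onto on vertices, an integer $b>0$, and a class $y\in H^b(X';\mathbb F_2)$ such that*

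- *$Sq^1y=0$ and $Sq^2y=\pi^*w\cdot y$;*
- *$c\mapsto\pi^*c\cdot y$ is an isomorphism $H^j(X;\mathbb F_2)\to H^{j+b}(X';\mathbb F_2)$ for all $j\ge0$.*

*Proof.* Let $e=\dim X$, and choose $r\ge(e+1)(e+2)$ with $r\equiv1\pmod4$. Let $\eta=L_\alpha\oplus L_\beta$ be the sum of the flat real line bundles, with structure group $\{\pm1\}$, classified by $\alpha$ and $\beta$. Let $\xi$ be the flat bundle of polynomial functions on the fibres of $\eta$ that have degree at most $2r$ and no constant term.

The monomials split $\xi$ into $r(r+1)/2$ copies of $L_\alpha\oplus L_\beta\oplus(L_\alpha\otimes L_\beta)$ and a positive number of trivial lines. We have $(1+\alpha)(1+\beta)(1+\alpha+\beta)=1+w$ and $w^2=0$, and $r(r+1)/2$ is odd. So the total Stiefel–Whitney class of $\xi$ is $1+w$.

Write $\xi=\xi_0\oplus\mathbb R$. Then $\xi_0$ is orientable, of rank $b=2r^2+3r-1>e+1$. Let $E$ be the sphere bundle of $\xi$ for the maximum norm on coefficients. It has a section, and collapsing the section gives the Thom space of $\xi_0$. Hence, for any coefficients and naturally in subcomplexes $Y\subset X$,
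$$H_j(E|_Y)\cong H_j(Y)\oplus H_{j-b}(Y).\tag{4}$$
The pullback of the Thom class has the two properties required of $y$, with $E$ in place of $X'$.

**The complex.** Over each closed simplex of $X$, identify the fibres by parallel transport. For each vertex $x$, choose a $(2r+1)\times(2r+1)$ grid $V_x\subset\eta_x$, in such a way that the grids of adjacent vertices are disjoint. No nonzero element of $\xi_x$ is constant on $V_x$. So the polyhedral cones
$$C_v=\{\ell\in\xi_x:\ell(v)\le\ell(v')\text{ for all }v'\in V_x\},\qquad v\in V_x,$$
contain no lines. They cover $\xi_x$.

For a nonempty set $S$ of at most $r$ points in a fibre of $\eta$, the polynomial
$$\ell_S(z)=\prod_{v\in S}\|z-v\|^2-\prod_{v\in S}\|v\|^2$$
lies in $\xi$ and attains its minimum exactly on $S$. In particular, every $C_v$ is nonzero.

Let $V'=\bigsqcup_xV_x$, let $\pi$ send $V_x$ to $x$, and define
$$N=\{\sigma\subset V':\pi(\sigma)\in X\},\qquad M=\Big\{\sigma\in N:\bigcap_{v\in\sigma}C_v\ne\{0\}\Big\},\qquad X'=M\cup N^{(b-1)} .$$
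Write $M|_Y$ for the part of $M$ lying over a subcomplex $Y\subset X$.

**Step 1: $M|_Y\simeq E|_Y$, naturally in $Y$ and compatibly with the projections.** Consider the compact polyhedron of pairs $(z,\ell)$ with $z\in M|_Y$, $\ell\in E_{\pi(z)}$, and $\ell\in C_v$ for every vertex $v$ of the carrier of $z$.

Its fibre over $z$ is the intersection of a sphere with a nonzero polyhedral cone containing no line, so it is contractible. Its fibre over a point of $E|_Y$ is a nonempty product of simplices. A surjection of compact polyhedra whose fibres are contractible polyhedra is a homotopy equivalence [Sm]. So both projections are homotopy equivalences.

**Step 2: $H_j(M_I)\to H_j(M)$ is injective for all $I\subset V'$ and $j\ge b-1$.** Put $F=\{x:V_x\subset I\}$ and $I_0=\pi^{-1}F$. For a subcomplex $Y\subset X$, set
$$h_j(Y)=H_j(M_I|_Y,\,M_{I_0}|_Y).$$
We first show that, for every closed simplex $\rho$ of $X$,
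$$h_j(\rho)=0\quad\text{for }j\ge b-1-e.\tag{5}$$

We may assume that $I$ has a point over $\rho$. By the nerve theorem, $M_I|_\rho$ is homotopy equivalent to
$$D=S^b\cap\bigcup_{v\in I,\ \pi(v)\in\rho}C_v,$$
naturally in $I$. If $\rho$ meets $F$, this set is all of $S^b$ for both $I$ and $I_0$, and (5) follows.

If $\rho$ misses $F$, then $M_{I_0}|_\rho$ is empty. For each choice of points $v_x\in V_x\setminus I$, one for each vertex $x\in\rho$, consider the open convex cone
$$\{\ell:\ell(v_x)<\ell(v)\text{ for all }x\in\rho\text{ and }v\in V_x\cap I\}.$$
These cones avoid $0$, and their union meets $S^b$ exactly in $S^b\setminus D$.

Any $e+2$ of the choices involve a set $S$ of at most $(e+1)(e+2)\le r$ points. The grids are disjoint, so $S$ contains no point of $I$. Hence $\ell_S$ lies in all the corresponding cones. The nerve of these cones therefore contains the full $(e+1)$-skeleton on its vertices, so $S^b\setminus D$ is nonempty and $e$-connected. Alexander duality gives (5).

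Now attach simplices one at a time. The Mayer–Vietoris sequence
$$h_j(Y)\oplus h_j(\rho)\to h_j(Y\cup\rho)\to h_{j-1}(\partial\rho)$$
shows, by induction on dimension and on the number of simplices, that $h_j(Y)=0$ for $j\ge b-1-e+\dim Y$.

Taking $Y=X$, we find that $H_j(M_{I_0})\to H_j(M_I)$ is onto for $j\ge b-1$. Since $M_{I_0}=M|_{X_F}$, the map $H_j(M_{I_0})\to H_j(M)$ is injective, by Step 1, (4) and the tightness of $X$. This proves Step 2.

**Step 3: $X'$ is tight.** For any complex $L$, the kernel of $H_j(L_I)\to H_j(L)$ is
$$\{c\in\partial C_{j+1}(L):c\text{ is supported on }I\}\big/\partial C_{j+1}(L_I).$$
It depends only on the set of $(j+1)$-simplices of $L$.

For $j\ge b-1$, the $(j+1)$-simplices of $X'$ are those of $M$, and Step 2 applies. For $j\le b-2$ they are those of $N$. The complex $N$ is tight, because each $N_I\to X_{\pi(I)}$ is a homotopy equivalence. So $X'$ is tight. It is connected because it contains $N^{(1)}$.

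Finally, $X'$ is obtained from $M$ by adding simplices of dimension less than $b$. So $H^j(X')\cong H^j(M)\cong H^j(E)$ for $j\ge b$, compatibly with Steenrod squares and with the action of $H^*(X)$. Let $y$ correspond to the Thom class. ∎

**Proof of Theorem C.** The 7-vertex torus $X$ is tight. Indeed, all its nonempty full subcomplexes are connected. For complementary nonempty sets $I$ and $J$, the map $H_2(X)\to H_2(X,X_I)\cong H^0(X_J)$ is therefore onto, which gives injectivity on $H_1$. Injectivity on $H_0$ and $H_2$ is clear.

Let $\alpha,\beta$ be a basis of $H^1(X;\mathbb F_2)$. Then $\alpha^2=\beta^2=0$ and $w=\alpha\beta\ne0$. Apply Proposition 5.1 to obtain $X'$ and a class $x$ of degree $a$. Apply it again to $X'$, with the pullbacks of $\alpha$ and $\beta$. This gives a connected tight complex $K$ and a class $y$ of degree $b$.

Omitting pullbacks from the notation, we have in $H^*(K;\mathbb F_2)$
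$$Sq^1x=Sq^1y=0,\quad Sq^2x=wx,\quad Sq^2y=wy,\quad wxy\ne0,\quad H^{a+b}(K;\mathbb F_2)=\mathbb F_2\,xy .$$
By the Cartan formula, $Sq^2(xy)=0$. So
$$Sq^2\text{ vanishes on }H^{a+b}(K;\mathbb F_2).\tag{6}$$

Let $I$ be the set of vertices of $K$ over one vertex of the torus, and let $J$ be its complement. Both $K_I$ and $K_J$ map to proper subcomplexes of the torus, so $w$ restricts to zero on both. By Lemma 4.1, it suffices to show that $\mu\colon K\to\Sigma K_I\wedge K_J$ is 2-locally stably essential.

Let $Q$ be the double mapping cylinder of
$$K_I\wedge K\leftarrow K_I\wedge K_J\to K\wedge K_J,$$
with first factors based in $K_I$ and second factors based in $K_J$. Define $K\to Q$ by sending $(1-t)z_I+tz_J$ to

- $z_I\wedge((1-3t)z_I+3tz_J)$, for $t\le\frac13$;
- $z_I\wedge z_J$ at height $3t-1$ in the cylinder, for $\frac13\le t\le\frac23$;
- $((3-3t)z_I+(3t-2)z_J)\wedge z_J$, for $t\ge\frac23$.

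Its composite with $Q\to K\wedge K$ is linearly homotopic to the reduced diagonal $\Delta$. Its composite with the last map of the cofibration
$$(K_I\wedge K)\vee(K\wedge K_J)\to Q\to\Sigma K_I\wedge K_J$$
is $\mu$.

Suppose $\mu$ is 2-locally stably null. Then there are 2-local stable maps $\gamma\colon K\to K_I\wedge K$ and $\delta\colon K\to K\wedge K_J$ with
$$\Delta=(j_I\wedge1)\gamma+(1\wedge j_J)\delta .$$
Using $j_I^*(wx)=0$, then $j_J^*(wy)=0$, and then (6), we get
$$wxy=\Delta^*(wx\otimes y)=\delta^*(wx\otimes j_J^*y)=Sq^2\,\delta^*(x\otimes j_J^*y)=0 .$$
This contradicts $wxy\neq0$. ∎

The complex in Theorem C is not a manifold. I do not know whether $Z_K$ splits for every tight triangulation of a closed manifold.
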